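\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{exampleHLP}{Example}[section]
\newenvironment{example}[0]{\begin{exampleHLP}\rm}{\end{exampleHLP}}
\newtheorem{remarkHLP}{Remark}[section]
\newenvironment{remark}[0]{\begin{remarkHLP}\rm}{\end{remarkHLP}}
\def\<{\langle}
\def\>{\rangle}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Sa{S_{\alpha}}
\begin{document}

\title{Monotone flat divergences on von Neumann algebras.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent {\bf Abstract.}
{\small Jen\v cov\'a showed that Amari's construction, carried out in the
non-commutative $L_p$--spaces, yields a quasi-entropy and hence a divergence
that decreases under channels. We prove the converse, for arbitrary coordinates
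and potentials and on all von Neumann algebras. Under continuity assumptions
only, every monotone divergence obtained by Amari's construction coincides on
normal states with a multiple of an $\alpha$-divergence, $\alpha\in[-3,3]$.
We also find all finite-valued divergences of this kind on the positive cone.
The uniqueness holds already on a single algebra of $n\times n$ matrices if
$n\ge3$, and fails for $n=2$.}

\section{Introduction}

A dually flat manifold carries a canonical divergence. In Amari's theory
\cite{amari}, it is built from two dual affine coordinate systems $\theta$,
$\eta$ and two potentials $\Psi$, $\Phi$,
\begin{equation}\label{eq:amari}
D(\varphi,\psi)=\Psi(\varphi)+\Phi(\psi)-\<\theta(\varphi),\eta(\psi)\>.
\end{equation}
This form is responsible for the Pythagorean relation and for the projection
theorems. In statistics one also asks that $D$ be monotone, that is, that it
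should not increase under channels. Jen\v cov\'a \cite{jencova} constructed
divergences with both properties on an arbitrary von Neumann algebra. She took
for $\theta$ and $\eta$ the embeddings of the predual into the non-commutative
$L_p$ and $L_q$ spaces, with $p=\frac2{1-\alpha}$, $1/p+1/q=1$ and
$\alpha\in(-1,1)$, and proved that on the positive cone (\ref{eq:amari}) is a
quasi-entropy in the sense of Petz \cite{petz}. This is the $\alpha$-divergence
$\Sa$. Kostecki \cite{kost11} conjectured that monotonicity and Legendre
duality characterize the family of $\alpha$-divergences.

The known results in this direction are finite dimensional, and they prescribe
either the form of the divergence or the coordinates. Amari \cite{amari09}
proved uniqueness among the classical $f$-divergences. For matrices,
Jen\v cov\'a \cite{jaflat} showed that the flat connections coming from
quasi-entropies are the $\alpha$-connections with $\alpha\in[-3,3]$, and pointed
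out that not every monotone divergence is a quasi-entropy. Grasselli
\cite{grasselli} determined the metric when the $\pm\alpha$-connections are
given. If the coordinate is prescribed to be $\theta(\varphi)=\varphi$, then in
dimension at least 3 monotonicity singles out the relative entropy, by Jiao et
al. \cite{jiao} for probability vectors and by Harremo\"es \cite{harr} for
density matrices. On general von Neumann algebras, Longo \cite{longo} has
recently characterized Araki's relative entropy. Besides monotonicity and lower
semicontinuity, he uses axioms on tensor products or on conditional
expectations, which exclude the other $\alpha$-divergences.

The purpose of this paper is to turn the theorem of \cite{jencova} into a
characterization. We call $D$ flat if it has the form (\ref{eq:amari}), where
$\theta$ is any map with convex range in any real vector space. We do not
suppose that $D$ is a quasi-entropy, that it is additive or differentiable, or
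that the coordinates are given by functional calculus. We will show
(Theorem \ref{thm:main}) that a monotone flat divergence, which is lower
semicontinuous and is continuous on strictly positive vectors, satisfies
\begin{equation}\label{eq:main}
D(r\varphi,t\psi)=d(r,t)+c(r,t)\,\Sa(\varphi,\psi),\qquad r,t>0,
\end{equation}
for all normal states $\varphi,\psi$ of all von Neumann algebras. Here
$\alpha\in[-3,3]$ and the functions $d$ and $c>0$ do not depend on the algebra,
and $d(r,r)=0$. So $D$ is a multiple of $\Sa$ on states. If $D$ is additive over
direct sums, it is a multiple of $\Sa$ on the whole cone. In this form,
Kostecki's conjecture is true. Without additivity there are other solutions on
the cone. We will see that the finite-valued ones are obtained precisely by
changing the coordinates and the potential of \cite{jencova} along the rays of
$L_p$. Finally, if the state space itself is required to be flat, only the
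relative entropy and its reverse remain.

The commutative case is treated first. Here monotonicity forces the level sets
of the ratios $z_i/z_j$ to be hyperplanes in the unknown coordinates, and this
determines the coordinates. We then pass to finite factors by the Mackey--Gleason
theorem, and to arbitrary algebras by Haagerup's reduction. There is no
approximation by matrix algebras, so that injectivity is not needed.

\section{Quasi-entropies and von Neumann algebras.}\label{sec:prelim}

We collect the results that will be used. A channel $T:M_*\to N_*$ is the
predual of a normal unital completely positive map $N\to M$. The channels
between the algebras $\C^n$ are the stochastic matrices.

Throughout the paper, the real parameters $\alpha$ and $s$ are related by
$s=\frac{1-\alpha}2$. For $x>0$, we put $\ell(x)=x^s$ if $s\ne0$ and
$\ell(x)=\log x$ if $s=0$. Let
$$
g_s(x)=\frac{1-s+sx-x^s}{s(1-s)},
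$$
with the limits $g_1(x)=x\log x-x+1$ and $g_0(x)=x-1-\log x$. The function
$g_s$ is convex, and positive except at $x=1$. For $\varphi,\psi\in M_*^+$, with
supports $e_\varphi$, $e_\psi$, the $\alpha$-divergence is
$$
\Sa(\varphi,\psi)=\int_{(0,\infty)}g_s(x)\,d\|E_x\xi_\psi\|^2
+g_s(0^+)\psi(1-e_\varphi)+g_s'(\infty)\varphi(1-e_\psi),
$$
where $E_x$ is the spectral resolution of the relative modular operator
$\Delta_{\varphi,\psi}$ and $\xi_\psi$ is the vector representative of $\psi$.
It is homogeneous, additive over direct sums, and
$\Sa(\varphi,\psi)=S_{-\alpha}(\psi,\varphi)$, see \cite[Section 2]{hiai}. On
states, $S_{-1}$ is Araki's relative entropy. For $s\in[-1,2]$, $g_s$ is
operator convex, and \cite[Theorem 4.1]{hiai} gives the following.

\begin{theorem}\label{thm:hiai}
For $\alpha\in[-3,3]$, $\Sa$ is jointly lower semicontinuous in the norm
topology and $\Sa(T\varphi,T\psi)\le\Sa(\varphi,\psi)$ for each channel $T$.
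\end{theorem}

If $\tau$ is a faithful normal tracial state, we identify the functional
$\tau(h\,\cdot)$ with its density $h$. For positive invertible $h,k\in M$,
\begin{equation}\label{eq:trace}
\Sa(h,k)=\frac{\tau(sh+(1-s)k-h^sk^{1-s})}{s(1-s)},\qquad s\ne0,1,
\end{equation}
and $S_{-1}(h,k)=S_1(k,h)=\tau(h\log h-h\log k-h+k)$.

The next two results are the Mackey--Gleason theorem, in the form proved by
Bunce and Wright \cite{buwr}, and Haagerup's reduction theorem
\cite[Theorem 2.1]{hjx}.

\begin{theorem}\label{thm:gleason}
Let $M$ have no direct summand of type $I_2$. Let $\mu$ be a bounded real
function on the projections of $M$, such that $\mu(e+f)=\mu(e)+\mu(f)$ whenever
$ef=0$. Then $\mu$ extends to a bounded linear functional on $M$.
\end{theorem}

\begin{theorem}\label{thm:reduction}
Let $M$ be $\sigma$-finite. There is a von Neumann algebra $R\supset M$ with a
normal conditional expectation onto $M$, a faithful normal state $\omega$ on
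$R$, and an increasing sequence of finite von Neumann subalgebras
$R_m\subset R$ with weak* dense union, such that each $R_m$ is the range of an
$\omega$-preserving normal conditional expectation ${\mathcal E}_m$.
\end{theorem}

Note that $\|\varphi\circ{\mathcal E}_m-\varphi\|\to0$ for all
$\varphi\in R_*$. Indeed, this is clear for the functionals $\omega(y\,\cdot)$
with $y\in\bigcup R_m$, and these are norm dense.

\section{Flat divergences.}\label{sec:flat}

A divergence on a set $\Omega$ is a function
$D:\Omega\times\Omega\to[0,\infty)$ that vanishes exactly on the diagonal. We
say that $D$ is {\em flat} if (\ref{eq:amari}) holds for some real functions
$\Psi,\Phi$, a map $\theta$ of $\Omega$ onto a convex subset of a real vector
space, and a map $\eta$ into its algebraic dual.

Let $V$ be the linear span of the constants and of the functions
$D(\cdot,\psi)-D(\cdot,\psi')$, $\psi,\psi'\in\Omega$. The evaluation map
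$\Omega\to V^*$ is injective, because $D(\cdot,\psi)-D(\cdot,\psi')$ has
opposite signs at $\psi$ and $\psi'\ne\psi$.

\begin{prop}\label{prop:flat}
The following are equivalent.
\begin{enumerate}
\item[(i)] $D$ is flat.
\item[(ii)] For $\varphi_0,\varphi_1\in\Omega$ and $\nu\in(0,1)$, there is some
$\varphi_\nu\in\Omega$ such that
\begin{equation}\label{eq:bary}
(1-\nu)D(\varphi_0,\cdot)+\nu D(\varphi_1,\cdot)=D(\varphi_\nu,\cdot)+
{\rm const}.
\end{equation}
\item[(iii)] The evaluation map $\Omega\to V^*$ has convex range.
\end{enumerate}
\end{prop}

\begin{proof}
If (i) holds, choose $\varphi_\nu$ with
$\theta(\varphi_\nu)=(1-\nu)\theta(\varphi_0)+\nu\theta(\varphi_1)$. If (ii)
holds, then $f(\varphi_\nu)=(1-\nu)f(\varphi_0)+\nu f(\varphi_1)$ for all
$f\in V$, which gives (iii). Finally, fix $\psi_0\in\Omega$. Then
(\ref{eq:amari}) holds with $\theta$ the evaluation map,
$\eta(\psi)=D(\cdot,\psi_0)-D(\cdot,\psi)$, $\Psi=D(\cdot,\psi_0)$ and
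$\Phi=0$.
\end{proof}

The last step shows that without convexity of the range, (\ref{eq:amari}) would
be no restriction. For the relative entropy, (\ref{eq:bary}) is Donald's
identity \cite{donald}. We call $\varphi_\nu$ the barycenter. It is the unique
minimizer of the left hand side of (\ref{eq:bary}).

Let now $\Omega\subset M_*^+$. We say that $D$ is {\em monotone} if
$D(T\varphi,T\psi)\le D(\varphi,\psi)$ for each channel $T:M_*\to M_*$, whenever
all four functionals are in $\Omega$.

\begin{lemma}\label{lemma:fixed}
Let $D$ be monotone and flat. If a channel $T$ fixes $\varphi_0$ and
$\varphi_1$ and $T\varphi_\nu\in\Omega$, then $T\varphi_\nu=\varphi_\nu$.
\end{lemma}

\begin{proof}
We have $D(\varphi_i,T\varphi_\nu)\le D(\varphi_i,\varphi_\nu)$ for $i=0,1$, so
that $T\varphi_\nu$ is also a minimizer.
\end{proof}

\section{The coordinates in the commutative case.}\label{sec:coord}

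Let $C_k=(0,\infty)^k$ be the set of faithful positive functionals on $\C^k$.
In this and the next Section, we fix $n\ge3$ and a continuous monotone flat
divergence $D$ on $C=C_n$. We put $|z|=\sum_iz_i$ and
$P=\{z\in C,\ |z|=1\}$, and $\theta:C\to V^*$ is the evaluation map. By
monotonicity, $D$ and $V$ are invariant under permutations of the coordinates.

Choose a partition of $\{1,\dots,n\}$ into $k$ blocks and a strictly positive
probability vector $a^{(j)}$ on each block. The map $\iota:C_k\to C$,
$\iota x=\sum_jx_ja^{(j)}$, will be called a splitting (these are the Markov
embeddings of Chentsov \cite{chentsov}). Summation over the blocks is a channel
$\pi$ with $\pi\iota={\rm id}$. If $\iota'$ is another splitting of $C_k$, we
see by applying $\iota'\pi$ and $\iota\pi'$ that
$$
D_k(x,y):=D(\iota x,\iota y)
$$
does not depend on $\iota$. We write $d=D_1$.

\begin{lemma}\label{lemma:dim}
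\begin{enumerate}
\item[(i)] $\theta$ is a homeomorphism of $C$ onto an open convex set $K$ in an
$n$-dimensional affine space, and $V$ is the space of affine functions on $K$.
\item[(ii)] For a splitting $\iota:C_k\to C$, $\theta(\iota C_k)$ is the
intersection of $K$ with a $k$-dimensional affine subspace. The space
$V\circ\iota$ has dimension $k+1$ and does not depend on $\iota$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $\iota C_k$ consists of the fixed points of $\iota\pi$ in $C$, so
$\theta(\iota C_k)$ is convex by Lemma \ref{lemma:fixed}. The map $\theta\iota$
is injective and weak* continuous. Suppose that its range contains a
$j$-dimensional simplex. Write $C_k$ as a countable union of compact sets. By
Baire's theorem, the image of one of them contains a nonempty relatively open
part of the simplex, and the inverse of $\theta\iota$ is continuous on this
image. Invariance of domain gives $j\le k$. Hence the affine hull of
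$\theta(\iota C_k)$ has dimension at most $k$. By invariance of domain again,
the dimension is $k$ and $\theta\iota$ is a homeomorphism onto an open subset of
the hull. It follows that $\dim V\circ\iota=k+1$, and for $k=n$ we get (i).

The set $\theta(\iota C_k)$ is now both open and closed in the intersection of
its hull with $K$, so it is equal to this convex set. Finally, $V\circ\iota$
contains the span of the constants and of the functions
$D_k(\cdot,y)-D_k(\cdot,y')$. This span consists of continuous functions and
separates the points of $C_k$, so its dimension is at least $k+1$. It is
therefore equal to $V\circ\iota$.
\end{proof}

For $i\ne j$ and $x>0$, the set $H_{ij}^x=\{z\in C,\ z_i=xz_j\}$ is the range of
a splitting of $C_{n-1}$. By the Lemma, it is the zero set of some
$f_{ij}^x\in V$, and every element of $V$ vanishing on $H_{ij}^x$ is a multiple
of $f_{ij}^x$. An affine function changes its sign across its zero set, so we
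may suppose that $f_{ij}^x(z)$ has the sign of $z_i-xz_j$. Since
$\emptyset\ne H_{12}^x\cap H_{23}^y\subset H_{13}^{xy}$ and the three
hyperplanes are distinct,
\begin{equation}\label{eq:web}
\mbox{each of } f_{12}^x,\ f_{23}^y,\ f_{13}^{xy}
\mbox{ is in the span of the other two.}
\end{equation}
This is the situation of the Graf--Sauer theorem on hexagonal webs of lines,
see \cite{blbo}. We give a direct argument, which uses the symmetry and the
convexity of $K$.

\begin{lemma}\label{lemma:pencil}
The space $W_{ij}={\rm span}\{f_{ij}^x,\ x>0\}$ has dimension 2.
\end{lemma}

\begin{proof}
We first show that $W=W_{12}+W_{23}+W_{13}$ has dimension 3. Let $W'\subset V$
be a subspace containing $f_{12}^1$ and $f_{23}^1$. By (\ref{eq:web}) with
$x=1$ or $y=1$, the set $\{x,\ f_{ij}^x\in W'\}$ is the same for
$ij=12,23,13$. By (\ref{eq:web}) again, it is a multiplicative group. It is
closed, since for $x_m\to x$ each limit point of the normalized functions
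$f_{12}^{x_m}$ vanishes on $H_{12}^x$. Now put $x_m=2^{1/2^m}$. The spaces
${\rm span}\{f_{12}^1,f_{23}^1,f_{12}^{x_m}\}$ have dimension 3, because only
the last function is nonzero at $(1,\dots,1)$. They increase with $m$, so they
are all equal. The corresponding group is closed and dense, and the common
space is $W$.

Let $\Gamma\subset W^*$ be the set of positive multiples of the functionals
$\theta(z)|_W$, $z\in C$. It is an open convex cone not containing 0. For
$i,j\le3$, the ratio $z_i/z_j$ is a well defined function on $\Gamma$: its value
at $\xi$ is the only $x$ with $\xi(f_{ij}^x)=0$. The convex cone
$$
J_{ij}=\{\xi\in\overline\Gamma,\ \xi(f_{ij}^x)\ge0\mbox{ for all }x>0\}
$$
is disjoint from $\Gamma$. By separation, there is some $\gamma_{ij}\in W$ which
is strictly positive on $\Gamma$ and vanishes on $J_{ij}$.

The set $\Gamma_y=\{\xi\in\Gamma,\ \xi(f_{23}^y)=0\}$ is an open plane sector of
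angle at most $180^\circ$. Each $f_{12}^x$ vanishes on exactly one of its rays
and changes sign there. Hence $z_1/z_2$ is a monotone function of the angle,
with range $(0,\infty)$. Let $\xi_+(y)$ and $\xi_-(y)$ be nonzero vectors on the
edges at which it tends to $\infty$ and to 0. As $z_1/z_3=yz_1/z_2$ on
$\Gamma_y$, we have
$$
\xi_+(y)\in J_{12}\cap J_{13},\qquad \xi_-(y)\in J_{21}\cap J_{31}.
$$

By symmetry, all $W_{ij}$ have the same dimension, which is 2 or 3. Suppose it
is 3. Then no nonzero $\xi\in W^*$ annihilates all $f_{23}^y$. So the vectors
$\xi_+(y)$ span at least a plane, and $\gamma_{12}$, $\gamma_{13}$ are
proportional. The same holds for $\gamma_{21}$, $\gamma_{31}$. Permuting the
indices, we find that all six $\gamma_{ij}$ are positive multiples of one
$\gamma$. Then $\gamma$ is positive on $\Gamma_y$ and vanishes on both edges,
so that $\Gamma_y$ is the half-plane $\xi(f_{23}^y)=0$, $\xi(\gamma)>0$. The
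sets $\Gamma_y$ are pairwise disjoint, hence they meet the plane
$\xi(\gamma)=1$ in parallel lines. The common direction of these lines
annihilates all $f_{23}^y$, a contradiction.
\end{proof}

For $s\ne0$, let $E_s$ be the span of the functions $(z_i/|z|)^s$. Let $E_0$ be
the span of 1 and the functions $\log(z_i/z_j)$. In both cases, this is an
$n$-dimensional space of smooth functions, constant on rays.

\begin{prop}\label{prop:coord}
There is some $s\in\R$ and a continuous function $\lambda>0$ on $C$, such that
$\lambda E_s\subset V$.
\end{prop}

\begin{proof}
The transposition $(12)$ maps $f_{12}^x$ to a multiple of $f_{12}^{1/x}$. So it
acts on $W_{12}$ and is not a scalar there, and $W_{12}$ has a basis consisting
of an odd function $u_{12}$ and an even function $w_{12}$. An odd element of $V$
vanishes on $H_{12}^1$, so $u_{12}$ is a multiple of $f_{12}^1$. The only
elements of $W_{12}$ that vanish at a point $z$ are the multiples of
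$f_{12}^{z_1/z_2}$. The function $w_{12}$ is not such a multiple: its zero set
is symmetric and it is independent of $f_{12}^1$. Hence $w_{12}$ has no zeros,
and with the normalization $w_{12}(1,\dots,1)=1$ it is positive. It follows that
$u_{12}=w_{12}\,\chi(z_1/z_2)$, with $\chi$ continuous and injective.

A permutation fixing 1 and 2 preserves all the lines $\R f_{12}^x$. So it is a
scalar on $W_{12}$, and the scalar is 1 by the normalization. We can therefore
define, by permuting the coordinates,
$$
w_{ij}=w_{ji},\qquad u_{ij}=-u_{ji}=w_{ij}\,\chi(z_i/z_j).
$$
The function $u_{12}+u_{23}+u_{31}$ is odd under $(12)$ and $(23)$. It vanishes
on two distinct hyperplanes, so it is 0. The function $w_{13}-w_{23}$ is odd
under $(12)$. Hence there is a constant $\kappa$ such that
$w_{il}-w_{jl}=\kappa u_{ij}$ for all distinct $i,j,l$.

If $\kappa=0$, all $w_{ij}$ are equal to one function $\lambda$, and
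$\chi(xy)=\chi(x)+\chi(y)$. So $\chi$ is a nonzero multiple of $\log$ and the
statement holds with $s=0$.

Let $\kappa\ne0$ and put $y_i=w_{ij}+\kappa u_{ij}=w_{ij}+w_{il}-w_{jl}$. The
last expression is symmetric in $j,l$, so $y_i$ does not depend on $j$. If $y_1$
had a zero $z$, then $\kappa\chi(z_1/z_j)=-1$ for all $j\neq1$, so that $y_1$
would vanish on two distinct hyperplanes. This is impossible, as
$y_1(1,\dots,1)=1$. Thus $y_i>0$, and $y_i/y_j$ is the value at $z_i/z_j$ of
the continuous injective function $(1+\kappa\chi)/(1-\kappa\chi)$. This
function is then multiplicative, hence equal to $x^s$ for some $s\ne0$. So
$y_i=\lambda\,(z_i/|z|)^s$, with $\lambda$ independent of $i$.
\end{proof}

\section{The divergence in the commutative case.}\label{sec:comm}

We keep $s$ and $\lambda$ from Proposition \ref{prop:coord}. Let us fix $r>0$
and put, for $b\in P$,
$$
v_b=D(\cdot,b)-D(\cdot,2b)-d(r,1)+d(r,2)\in V.
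$$
This function vanishes at $rb$, but not on the whole ray through $b$, since
$v_b(2b)-v_b(b)=d(2,1)+d(1,2)>0$. Therefore $v_b\notin\lambda E_s$ and
\begin{equation}\label{eq:sum}
V=\lambda E_s\oplus\R v_b.
\end{equation}

\begin{lemma}\label{lemma:diff}
The functions $a\mapsto\lambda(ra)$ and $a\mapsto D(ra,z)$, $z\in C$, are
differentiable on $P$.
\end{lemma}

\begin{proof}
Let $G_t(a,b)=D(ra,tb)-d(r,t)$. Then $G_t\ge0$ by monotonicity, and
$v_b(ra)=G_1(a,b)-G_2(a,b)$. Fix $b\in P$ and let
$\varepsilon(a)=\|\theta(ra)-\theta(rb)\|$, for some norm on $V^*$. As $a\to b$,
the function $f_a=D(\cdot,tb)-D(\cdot,ta)$ tends to 0 pointwise, hence in the
finite dimensional space $V$. Therefore
$$
0\le G_t(a,b)\le G_t(a,b)+G_t(b,a)=f_a(ra)-f_a(rb)=o(\varepsilon(a)),
$$
and $v_b(ra)=o(\varepsilon(a))$.

By (\ref{eq:sum}), $1=\lambda e+\beta v_b$ for some $e\in E_s$, $\beta\in\R$,
and clearly $e(b)\ne0$. For $a$ near $b$, we thus have
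\begin{equation}\label{eq:lambda}
\lambda(ra)=\frac{1-\beta v_b(ra)}{e(a)}.
\end{equation}
From (\ref{eq:sum}) and (\ref{eq:lambda}),
$\varepsilon(a)=O(\|a-b\|+|v_b(ra)|)$. It follows that
$\varepsilon(a)=O(\|a-b\|)$, so that $G_t(a,b)$ and $v_b(ra)$ are
$o(\|a-b\|)$. Now (\ref{eq:lambda}) shows that $\lambda(r\,\cdot)$ is
differentiable at $b$, and by (\ref{eq:sum}) so is $f(r\,\cdot)$ for each
$f\in V$. It remains to note that $D(\cdot,z)-D(\cdot,b)\in V$.
\end{proof}

\begin{lemma}\label{lemma:lambda}
$\lambda(z)$ depends only on $|z|$.
\end{lemma}

\begin{proof}
Let $\iota$ be a splitting of $C_2$. By Lemma \ref{lemma:dim} for $k=2$ and
$k=1$, the elements of $V\circ\iota$ that vanish on the ray $x_1=x_2$ form a
one-dimensional space, independent of $\iota$. This space contains
$$
x\mapsto\lambda(\iota x)\big(\ell(x_1/|x|)-\ell(x_2/|x|)\big).
$$
So $\lambda\circ\iota$ does not depend on $\iota$, up to a constant factor.

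Let $a\in P$ and let $I$ be a nonempty proper subset of $\{1,\dots,n\}$.
Multiply the coordinates $a_i$, $i\in I$, by $e^u$ and normalize. We get a curve
in $P$ whose velocity at $u=0$ is $X_I=\sum_{i\in I}a_i(\delta_i-a)$, where
$\delta_i$ are the standard basis vectors. The curve lies in the range of a
splitting with the blocks $I$, $I^c$. By the first part, the derivative of
$\log\lambda(r\,\cdot)$ at $a$ along $X_I$ is $\gamma(\sum_{i\in I}a_i)$, where
$\gamma$ is a Borel function on $(0,1)$, independent of $a$ and $I$. As $X_I$ is
additive in $I$ and $X_I+X_{I^c}=0$, we have
$$
\gamma(x+y)=\gamma(x)+\gamma(y)\quad(x+y<1),\qquad \gamma(x)+\gamma(1-x)=0.
$$
By the first equation $\gamma$ is linear, and by the second $\gamma=0$. The
vectors $X_I$ span the tangent space of $P$, so $\lambda(r\,\cdot)$ is constant.
\end{proof}

\begin{prop}\label{prop:comm}
There is a continuous function $c>0$ such that
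$$
D(ra,tb)=d(r,t)+c(r,t)\Sa(a,b),\qquad a,b\in P,\ r,t>0.
$$
The number $\alpha$ and the functions $c$, $d$ are determined by $D_2$.
\end{prop}

\begin{proof}
Fix $r,t,b$ and put $F(a)=D(ra,tb)$. Let $\partial_{ij}$ denote the derivative
along $\delta_i-\delta_j$. Let $a,b'\in P\cap H_{ij}^x$ and let $\iota$ be a
splitting with range $H_{ij}^x$. The channel $\iota\pi$ fixes $b'$ and maps
$a+u(\delta_i-\delta_j)$ to $a$. So for each $t'>0$, the function
$u\mapsto D(r(a+u(\delta_i-\delta_j)),t'b')$ has a minimum at $u=0$. Hence
$\partial_{ij}$ annihilates both $D(r\,\cdot,b')$ and $v_{b'}(r\,\cdot)$ at all
points of $P\cap H_{ij}^x$. By (\ref{eq:sum}) and Lemma \ref{lemma:lambda}, $F$
is a linear combination of these two functions and of an element of $E_s$.
Therefore $\partial_{ij}F$ is a constant multiple of $a_j^{s-1}$ on
$P\cap H_{ij}^x$. In other words,
$$
\partial_{ij}F(a)=K_{ij}(a_i,a_j),
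$$
where $K_{ij}$ is a Borel function on $(0,\infty)^2$, homogeneous of degree
$s-1$.

We have $K_{ji}(y,x)=-K_{ij}(x,y)$ and, for distinct $i,j,l$,
$$
K_{ij}(x,y)+K_{jl}(y,w)=K_{il}(x,w).
$$
By homogeneity, this holds for all $x,y,w>0$. Put $\chi_i(x)=K_{in}(x,1)$ for
$i<n$. Then $\chi_i(x)-K_{in}(x,w)$ does not depend on $i<n$ and $x$, and we
denote it by $\chi_n(w)$. Now $K_{ij}(x,y)=\chi_i(x)-\chi_j(y)$ for all
$i\ne j$. By homogeneity, $B(u)=\chi_i(ux)-u^{s-1}\chi_i(x)$ is independent of
$i$ and $x$. Thus
$$
\chi_i(u)=\chi_i(1)u^{s-1}+B(u),\qquad B(uv)=u^{s-1}B(v)+B(u).
$$
If $s\ne1$, interchanging $u$ and $v$ shows that $B$ is a multiple of
$u^{s-1}-1$. If $s=1$, $B$ is a Borel homomorphism, hence a multiple of $\log$.
Since $F$ has its minimum $d(r,t)$ at $b$, the numbers $\chi_i(b_i)$ are all
equal. In both cases we get $\chi_i(x)=c\,g_s'(x/b_i)+c'$, with $c,c'$
independent of $i$. As $\Sa(a,b)=\sum_ib_ig_s(a_i/b_i)$, this means that
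$$
D(ra,tb)=d(r,t)+c(r,t,b)\Sa(a,b),\qquad c(r,t,b)\ge0.
$$

Let $a\neq b$ vary in the range of the splitting through $b$ with the blocks
$\{i\}$ and $\{i\}^c$. Then $D(ra,tb)$ and $\Sa(a,b)$ depend only on
$r,t,a_i,b_i$. So for fixed $r,t$, $c(r,t,b)$ is a function of $b_1$ alone, and
also of $b_2$ alone. Since $n\ge3$, any two values of $b_1$ are compatible with
a common small value of $b_2$. Hence $c=c(r,t)$, and $c$ is continuous because
$D$ is.

Suppose that $c(r,t)=0$. Then all the functions $D(\cdot,tb)-D(\cdot,tb')$,
$b,b'\in P$, vanish on $rP$. No nonzero element of $\lambda E_s$ vanishes on
$rP$, so they span a space of dimension at most 1. But they separate the points
of $tP$, which a single continuous function cannot do, since $\dim P\ge2$.

Finally, $D_2$ determines $d$ and the product $c\,\Sa$ on two-point
distributions. The second and third derivatives of
$x\mapsto\Sa((x,1-x),(y,1-y))$ at $x=y$ are
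\begin{equation}\label{eq:derivs}
\frac1y+\frac1{1-y}\qquad\mbox{and}\qquad
(s-2)\Big(\frac1{y^2}-\frac1{(1-y)^2}\Big),
\end{equation}
so that $c$ and $s$ are determined as well.
\end{proof}

\section{Finite factors.}\label{sec:factor}

Let $M$ be a factor of type $II_1$, or of type $I_n$ with $3\le n<\infty$, and
let $\tau$ be its tracial state. A positive functional is called {\em simple} if
its density is invertible and has finite spectrum. A {\em domain} is a set
$\Omega$ of faithful elements of $M_*^+$ which contains all the simple ones. On
a matrix algebra, each faithful positive functional is simple.

Let $\mathcal A$ be the set of unital abelian $*$-subalgebras $A\subset M$ with
$2\le\dim A<\infty$, and let $C(A)$ be the set of simple functionals with
density in $A$.

\begin{theorem}\label{thm:factor}
Let $D$ be a monotone flat divergence on a domain $\Omega$, continuous on
$C(A)\times C(A)$ for each $A\in\mathcal A$. Then there are $\alpha\in[-3,3]$
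and continuous functions $d$ and $c>0$, such that (\ref{eq:main}) holds for all
simple states $\varphi$, $\psi$.
\end{theorem}

\begin{proof}
{\em Commuting states.} Let $A\in\mathcal A$ have the minimal projections
$e_1,\dots,e_m$. The channel $j_A:z\mapsto\sum_iz_ie_i/\tau(e_i)$ maps $C_m$
onto $C(A)$, and the channel $\pi_A:\varphi\mapsto(\varphi(e_i))_i$ is its left
inverse. The channel $j_A\pi_A$ maps $\Omega$ into $C(A)$, so by Lemma
\ref{lemma:fixed}, $C(A)$ is closed under barycenters. Hence
$D(j_A\,\cdot,j_A\,\cdot)$ is a continuous monotone flat divergence on $C_m$,
and Proposition \ref{prop:comm} applies if $m\ge3$. The corresponding $D_2$ does
not depend on $A$. Indeed, composing with the left inverse of $j_A\iota$, we see
that
\begin{equation}\label{eq:binary}
D(Tx,Ty)\le D_2(x,y)
\end{equation}
for any channel $T:\C^2\to M_*$ and $x,y\in C_2$ with $Tx,Ty\in\Omega$, and we
may take $T=j_{A'}\iota'$. So $\alpha,c,d$ do not depend on $A$. Every element
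of $\mathcal A$ is contained in one of dimension at least 3, hence
(\ref{eq:main}) holds for commuting simple states.

\smallskip
{\em A measure on projections.} Fix $r,t>0$ and a simple state $k$. Let
$A\in\mathcal A$, $\dim A\ge3$. By (\ref{eq:bary}), the function
$z\mapsto D(j_Az,tk)-D(j_Az,\tau)$ preserves barycenters, so it is in the space
$V$ of Lemma \ref{lemma:dim}. By Proposition \ref{prop:comm}, the function
$a\mapsto D(rj_Aa,tk)$ on $P$ is then a linear combination of 1 and the
functions $\Sa(\cdot,b)$, $b\in P$. Put $G(h)=1$ if $s\ne1$ and
$G(h)=\tau(h\log h)$ if $s=1$. We obtain a number $\gamma_A$ and a hermitian
linear functional $L_A$ on $A$, such that
\begin{equation}\label{eq:local}
D(rh,tk)=\gamma_AG(h)+L_A(\ell(h))\quad\mbox{for all states }h\in C(A).
\end{equation}
By restriction, such a formula holds also if $\dim A=2$.

For each $A\in\mathcal A$, the pair $(\gamma_A,L_A)$ is unique. For $s\ne1$,
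this is because $1,\ell(a_1),\dots,\ell(a_m)$ are linearly independent on the
simplex, as is seen by applying $\partial_{ij}$. For $s=1$, it follows from
strict convexity of $G$. So for $A\subset B$ we have $\gamma_A=\gamma_B$ and
$L_A=L_B|_A$. Let $e,f$ be projections different from 0 and 1. Choose nonzero
projections $e'\le e$, $f'\le f$ of trace at most $1/3$. In the sequence
$$
e,\quad e',\quad 1-e'\vee f',\quad f',\quad f,
$$
all projections are different from 0 and 1, and the neighbors commute. It
follows that $\gamma=\gamma_A$ and $L_A(1)$ do not depend on $A$. Hence
$\mu(e)=L_A(e)$, for $e\in A\in\mathcal A$, is a well defined and finitely
additive function on the projections of $M$.

We show that $\mu$ is bounded. Let $h=\kappa(1+e)$, where
$\kappa=(1+\tau(e))^{-1}\in[\frac12,1]$. Choose $N>1$ with $2/N\le k\le N/2$.
Then $(Nh-k)/(N-1)$ and $(Nk-h)/(N-1)$ are states. The channel that sends
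$\delta_1,\delta_2$ to these states maps $x=(N,1)/(N+1)$ to $h$ and
$y=(1,N)/(N+1)$ to $k$. By (\ref{eq:binary}) and (\ref{eq:local}),
$$
0\le\gamma G(h)+\ell(\kappa)\mu(1)+\big(\ell(2\kappa)-\ell(\kappa)\big)\mu(e)
\le D_2(rx,ty).
$$
Here $G(h)$ and $\ell(\kappa)$ are bounded and $|\ell(2\kappa)-\ell(\kappa)|$ is
bounded away from 0, uniformly in $e$. So $\mu$ is bounded, and by Theorem
\ref{thm:gleason} it extends to a bounded linear functional $L$ on $M$.

\smallskip
{\em Non-commuting states.} We now have
$$
D(rh,tk)=F(h):=\gamma G(h)+L(\ell(h))
$$
for all simple states $h$. By monotonicity, $F(h)\ge d(r,t)=F(k)$. This
inequality extends by norm continuity to all positive invertible $h\in M$ with
$\tau(h)=1$. Hence the Fr\'echet derivative of $F$ at $k$ is a multiple of
$\tau$.

If $s=1$, this says that $L+\gamma\tau(\log k\;\cdot)$ is a multiple of $\tau$.
Let $s\ne1$, and let $k=\sum_ik_if_i$ be the spectral decomposition. The
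derivative of $h\mapsto\ell(h)$ at $k$ is
$$
\Lambda(x)=\sum_{i,j}\frac{\ell(k_i)-\ell(k_j)}{k_i-k_j}f_ixf_j,
$$
where the quotient means $\ell'(k_i)$ for $i=j$. The map $\Lambda$ is invertible
and $\tau(\ell'(k)^{-1}\Lambda(x))=\tau(x)$. As $L\circ\Lambda$ is a multiple of
$\tau$, $L$ is a multiple of $\tau(k^{1-s}\,\cdot)$. In all cases, comparison
with (\ref{eq:trace}) and the formula following it gives
$F(h)=d(r,t)+c'\Sa(h,k)$ on states, for some constant $c'$. Taking a simple
state $h\ne k$ that commutes with $k$, we get $c'=c(r,t)$.

\smallskip
{\em The range of $\alpha$.} Suppose that $s>2$. Choose a copy of the
$2\times2$ matrices in $M$, with unit $e$ and $m=\tau(e)\le2/3$. Let
$0<\varepsilon<1$, $\sigma={\rm diag}(1-\varepsilon,\varepsilon)$, and let $f$
be the projection onto the vector $(\sqrt{1-\varepsilon},\sqrt\varepsilon)$.
Then $f\le2\sigma$, so that the states
$$
h=\frac f{2m}+\frac{1-e}{2(1-m)},\qquad
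k=\frac\sigma{2m}+\frac{1-e}{2(1-m)}
$$
satisfy $h\le2k$. The channel $x\mapsto x_1h+x_2(2k-h)$ maps $(\frac12,\frac12)$
to $k$ and $(1-\frac u2,\frac u2)$ to the simple state $h_u=(1-u)h+uk$,
$0<u<1$. From (\ref{eq:binary}) and (\ref{eq:main}),
$\tau(h_u^sk^{1-s})\le2^{s-1}$. For $u\to0$ we get
$$
1+(1-\varepsilon)^{2-s}+\varepsilon^{2-s}\le2^s,
$$
which is false for small $\varepsilon$. The case $s<-1$ is excluded in the same
way, with the two arguments interchanged. So $\alpha\in[-3,3]$.
\end{proof}

\begin{example}
The Theorem fails for $2\times2$ matrices, as is already known for the
coordinate $\theta(\varphi)=\varphi$, see \cite{jiao,harrspin}. If
$\rho,\sigma$ are $2\times2$ density matrices, then
$\|\rho-\sigma\|_1^2=2{\rm Tr}(\rho-\sigma)^2$. Therefore
$D(r\rho,t\sigma)=(r-t)^2+\|\rho-\sigma\|_1^2$ is monotone and flat. By
(\ref{eq:derivs}), it is not of the form (\ref{eq:main}).
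\end{example}

\begin{remark}\label{rem:domain}
For a $II_1$ factor, the Theorem holds also with
$\Omega=M_*^+\setminus\{0\}$. Faithfulness was needed only to see that the
barycenter $\varphi_\nu$ of $\varphi_0,\varphi_1\in C(A)$ is in $C(A)$. Lemma
\ref{lemma:fixed} still shows that its density is in $A$. Suppose that
$\varphi_\nu(e)=0$ for a minimal projection $e\in A$. Let $\psi\ne\varphi_0$ be
a simple functional with $\psi(e)=\varphi_0(e)$, whose density differs from that
of $\varphi_0$ only in $eMe$. Replacing the state on this corner, we can map
$\varphi_0$ to $\psi$ and back by channels that fix $\varphi_\nu$. So
$D(\varphi_\nu,\psi)=D(\varphi_\nu,\varphi_0)$. But $D(\varphi_0,\psi)>0$, and
$D(\varphi_1,\psi)\ge D(\varphi_1,\varphi_0)$ because $j_A\pi_A\psi=\varphi_0$.
This contradicts (\ref{eq:bary}).
\end{remark}

\section{The divergence in $M_*^+$.}\label{sec:main}

Suppose now that for each von Neumann algebra $M$ we have a function $D$ on
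pairs of nonzero elements of $M_*^+$, with values in $[0,\infty]$. We consider
the following conditions.
\begin{enumerate}
\item[(D1)] $D(\varphi,\psi)=0$ if and only if $\varphi=\psi$.
\item[(D2)] $D(T\varphi,T\psi)\le D(\varphi,\psi)$ for each channel
$T:M_*\to N_*$.
\item[(D3)] $D$ is jointly lower semicontinuous in the norm topology, and it is
continuous on $C_n\times C_n$ for each $n$.
\item[(D4)] For each $II_1$ factor, $D$ is finite and flat on some domain.
\end{enumerate}
No flatness is required on the other algebras. By Remark \ref{rem:domain}, the
domain in (D4) may also be replaced by $M_*^+\setminus\{0\}$.

\begin{theorem}\label{thm:main}
Let $D$ satisfy (D1)--(D4). Then there are a unique $\alpha\in[-3,3]$ and unique
continuous functions $d$ and $c>0$ on $(0,\infty)^2$, such that
$$
D(r\varphi,t\psi)=d(r,t)+c(r,t)\,\Sa(\varphi,\psi)
$$
for every von Neumann algebra $M$, all normal states $\varphi,\psi$ on $M$ and
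all $r,t>0$. In particular, $D=c(1,1)\Sa$ on normal states. Conversely, each
positive multiple of $\Sa$, $\alpha\in[-3,3]$, satisfies (D1)--(D4).
\end{theorem}

\begin{proof}
We begin with the converse. The conditions (D2) and (D3) follow from Theorem
\ref{thm:hiai} and (\ref{eq:trace}). If $\varphi\ne\psi$, the two functionals
differ on a projection, and (D1) follows by restriction to the subalgebra it
generates. For (D4), take the domain of all positive invertible $h\in M$. By
(\ref{eq:trace}) and the formula following it, $\Sa$ has the form
(\ref{eq:amari}) with $\theta(h)=\ell(h)$, and the range of this map is convex.

Let now $D$ satisfy (D1)--(D4). By (D2), $D(j_Az,j_Az')=D(z,z')$. So Theorem
\ref{thm:factor} applies to each $II_1$ factor, and $D_2$ is the restriction of
$D$ to $C_2$. By Proposition \ref{prop:comm}, $\alpha$, $c$ and $d$ are unique
and do not depend on the factor.

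Fix $r,t$ and call a pair of normal states {\em good} if it satisfies
(\ref{eq:main}). Both sides of (\ref{eq:main}) are monotone and lower
semicontinuous in $(\varphi,\psi)$. This has two standard consequences, which
are used also in \cite{longo}.
\begin{enumerate}
\item[(a)] If two pairs are mapped to each other by channels and one of them is
good, then so is the other.
\item[(b)] If $T_m$ are channels and the pairs $(T_m\varphi,T_m\psi)$ are good
and converge in norm to $(\varphi,\psi)$, then $(\varphi,\psi)$ is good.
\end{enumerate}
By (a), each pair $(\varphi,\varphi)$ is good.

Let $M$ be a $II_1$ factor and let $h\ne k$ be states with bounded densities.
Choose self-adjoint $a,b\in M$ with $\tau(ha)=\tau(kb)=1$ and
$\tau(ka)=\tau(hb)=0$. For $0<\varepsilon<1$, the spectral theorem gives simple
states $h_\varepsilon,k_\varepsilon$ such that
$$
u=h_\varepsilon-(1-\varepsilon)h-\varepsilon1,\qquad
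v=k_\varepsilon-(1-\varepsilon)k-\varepsilon1
$$
satisfy $\|u\|\|a\|\le\varepsilon/2$ and $\|v\|\|b\|\le\varepsilon/2$. The map
$$
x\mapsto(1-\varepsilon)x+\varepsilon\tau(x)1+\tau(ux)a+\tau(vx)b
$$
is normal and unital. It is completely positive, because
$$
\frac\varepsilon2\tau(x)1+\tau(ux)a=\frac\varepsilon4\sum_{\pm}
\tau\Big(\big(1\pm\tfrac{2\|a\|}{\varepsilon}u\big)x\Big)
\Big(1\pm\frac a{\|a\|}\Big),
$$
and similarly for $v,b$. Its predual maps $(h,k)$ to
$(h_\varepsilon,k_\varepsilon)$. So $(h,k)$ is good by (b).

If $h,k$ are arbitrary normal states on $M$, let $e_m$ be the spectral
projection of $h+k$ for the interval $[0,m]$. The preduals of the maps
$x\mapsto e_mxe_m+\tau(x)(1-e_m)$ send $h$ and $k$ to states with bounded
densities, which converge to $h$ and $k$. Hence all pairs on a $II_1$ factor are
good.

An algebra with a faithful normal tracial state has a trace preserving embedding
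into a $II_1$ factor, for instance into its free product with
$L({\mathbb F}_2)$, and it is the range of a normal conditional expectation. By
(a), all pairs on such an algebra are good. This applies to the algebras $R_m$
of Theorem \ref{thm:reduction}, which are finite and $\sigma$-finite. So for
normal states $\varphi,\psi$ on $R$, the pairs
$(\varphi\circ{\mathcal E}_m,\psi\circ{\mathcal E}_m)$ are good by (a), and
$(\varphi,\psi)$ is good by (b). By (a) again, all pairs on a $\sigma$-finite
algebra are good.

Finally, let $M$ be arbitrary and let $e$ be the support of $\varphi+\psi$. Then
$eMe$ is $\sigma$-finite, and we apply (a) to the maps $x\mapsto exe$, $x\in M$,
and $y\mapsto y+\varphi(y)(1-e)$, $y\in eMe$.
\end{proof}

\begin{coro}\label{coro:additive}
$D$ is a positive multiple of $\Sa$ for some $\alpha\in[-3,3]$ if and only if it
satisfies (D1)--(D4) and
$$
D(\varphi_1\oplus\varphi_2,\psi_1\oplus\psi_2)=
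D(\varphi_1,\psi_1)+D(\varphi_2,\psi_2).
$$
\end{coro}

\begin{proof}
Only sufficiency needs a proof. Let $a\ne b$ be probability vectors in $C_2$.
Additivity for the pair $(ra\oplus r'a,rb\oplus r'b)$ shows that $c(r,r)$ is
additive in $r$, so $c(r,r)=c_0r$. Hence $D=c_0\Sa$ on pairs with equal norms.
Let $\delta(r,t)=d(r,t)-c_0\Sa(r,t)$, where $\Sa$ is taken on the algebra $\C$.
If $\varphi(1)=r$, $\psi(1)=t$ and $w\ge0$, then $\varphi\oplus(t+w)$ and
$\psi\oplus(r+w)$ have equal norms, so that
$$
D(\varphi,\psi)=c_0\Sa(\varphi,\psi)-\delta(t+w,r+w).
$$
It follows that $\delta(r,t)$ is a function of $r-t$. This function is
continuous and, by additivity of $D$ and $\Sa$, additive. So it is linear. As
$d(r,1)\ge0$ and $\Sa(r,1)=O((r-1)^2)$ for $r\to1$, we get $\delta=0$.
\end{proof}

\section{The case $-1<\alpha<1$.}\label{sec:lp}

Let $-1<\alpha<1$, $p=1/s$ and $1/p+1/q=1$. Let $\phi$ be a faithful normal
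semifinite weight on $M$. For a normal state $\varphi$, we denote by
$\varphi^{1/p}$ the unit vector $\Delta_{\varphi,\phi}^{1/p}$ in the
Araki--Masuda space $L_p(M,\phi)$. For states, the theorem of \cite{jencova}
reads
\begin{equation}\label{eq:jencova}
\Sa(\varphi,\psi)=pq\big(1-\<\varphi^{1/p},\psi^{1/q}\>_\phi\big).
\end{equation}
We can now list all finite-valued solutions of (D1)--(D4).

\begin{theorem}\label{thm:lp}
The following are equivalent.
\begin{enumerate}
\item[(i)] $D$ satisfies (D1)--(D4) and has only finite values.
\item[(ii)] There are $p\in(1,\infty)$, a homeomorphism $\rho$ of $(0,\infty)$
onto an interval $(0,\rho_0)$, $\rho_0\le\infty$, and a strictly convex $C^1$
function $F$ on $(0,\rho_0)$ with $F'>0$, such that
\begin{align*}
D(r\varphi,t\psi)={}&F(\rho(r))-F(\rho(t))\\
&-F'(\rho(t))\big(\rho(r)\<\varphi^{1/p},\psi^{1/q}\>_\phi-\rho(t)\big)
\end{align*}
for all normal states $\varphi,\psi$ and $r,t>0$.
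\end{enumerate}
\end{theorem}

\begin{proof}
Let (i) hold. If $|\alpha|\ge1$, then $\Sa$ is infinite on orthogonal states, so
$|\alpha|<1$ in Theorem \ref{thm:main}. As we have seen in Section
\ref{sec:factor}, $D$ is flat on $C_3$, and we use the notation of Sections
\ref{sec:coord} and \ref{sec:comm} with $n=3$. By Lemma \ref{lemma:lambda},
$\lambda(z)=\rho(|z|)$ for a continuous function $\rho>0$. The functions
$1,a_1^s,a_2^s,a_3^s$ are linearly independent on $P$, so
$V=\R1\oplus\lambda E_s$, and $\theta$ can be identified with the map
$ra\mapsto\rho(r)(a_i^s)_i$. Hence $\rho$ is injective and its range is an open
interval $I$, such that $\{x\in C_3,\ \|x\|_p\in I\}$ is convex. The midpoint of
two distinct unit vectors in $C_3$ has norm $\kappa<1$. So $\kappa I\subset I$
and $I=(0,\rho_0)$.

With $m=d+pq\,c$, we have
$$
D(ra,tb)=m(r,t)-pq\,c(r,t)\sum_ia_i^sb_i^{1-s}.
$$
Since $D(\cdot,tb)-D(\cdot,tb')\in V$, we get $pq\,c(r,t)=\rho(r)\sigma(t)$,
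with $\sigma>0$ continuous. Since $D(\cdot,tb)-D(\cdot,b)\in V$, we then get
that $m(r,t)-m(r,1)$ does not depend on $r$. Define $F$ by $F(\rho(r))=m(r,1)$.
Using $d(t,t)=0$, we find
$$
d(r,t)=F(\rho(r))-F(\rho(t))-\sigma(t)(\rho(r)-\rho(t)).
$$
This is positive for $r\ne t$. So $F$ is strictly convex and $\sigma(t)$ is a
subgradient at $\rho(t)$. As $\sigma$ is continuous, $F$ is $C^1$ and
$F'(\rho(t))=\sigma(t)$. Now (ii) follows from (\ref{eq:main}) and
(\ref{eq:jencova}).

Conversely, a function as in (ii) is finite and has the form (\ref{eq:main}),
where $c>0$ and $d$ are continuous and $d$ is a divergence. So (D1)--(D3) hold.
On the positive invertible elements of a $II_1$ factor, it has the form
(\ref{eq:amari}) with $\theta(rh)=\rho(r)h^{1/p}$, $\tau(h)=1$. The range of
$\theta$ is the convex set of positive invertible $x$ with $\|x\|_p<\rho_0$, and
(D4) follows.
\end{proof}

The formula in (ii) is Amari's divergence for the coordinate
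$r\varphi\mapsto\rho(r)\varphi^{1/p}$ and the potential $F(\|x\|_p)$ on
$L_p(M,\phi)$. The divergence of \cite{jencova} is the case $\rho(r)=pr^{1/p}$,
$F(u)=q(u/p)^p$. Other potentials depending only on the norm were studied by
Kostecki \cite{kost17,kost25}. By the Theorem, monotonicity leaves no choice
other than the $L_p$-spaces and such radial changes.

\section{The state space.}

The conditions (D1)--(D4) make sense also for a function defined only on pairs
of normal states. A domain is then a set of faithful normal states containing
the simple ones, and flatness requires the barycenters to be states.

\begin{coro}
A function $D$ on pairs of normal states satisfies (D1)--(D4) if and only if it
is a positive multiple of Araki's relative entropy $S_{-1}$ or of its reverse
$S_1$.
\end{coro}

\begin{proof}
If $D$ satisfies the conditions, then so does
$(r\varphi,t\psi)\mapsto D(\varphi,\psi)+(r-t)^2$ on the positive cones. By
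Theorem \ref{thm:main}, $D$ is a positive multiple of some $\Sa$. Suppose that
$s\ne0,1$. Let $A$ be a three-dimensional abelian subalgebra in a $II_1$ factor
and let $a\ne a'$ be in $P$. By Lemma \ref{lemma:fixed}, the barycenter of
$j_Aa$ and $j_Aa'$ with $\nu=\frac12$ is $j_Aa''$, for some $a''\in P$. Then
$\sum_i(a_i^s+(a_i')^s-2(a_i'')^s)b_i^{1-s}$ is constant in $b\in P$, so that
$$
a_i''=\Big(\frac{a_i^s+(a_i')^s}2\Big)^{1/s}.
$$
The function $x^{1/s}$ is strictly convex or strictly concave, hence
$\sum_ia_i''\ne1$, a contradiction.

Conversely, on the states with bounded invertible densities, (\ref{eq:bary})
holds for $S_{-1}$ with $h_\nu=(1-\nu)h_0+\nu h_1$. It holds for $S_1$ with
$h_\nu$ proportional to $\exp((1-\nu)\log h_0+\nu\log h_1)$.
\end{proof}

\end{document}
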